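\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{float,algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\one}{\mathbf{1}}

\title{An Elementary Proof of the $1+O(1/\sqrt{k})$ Bound for the Minimum $k$-Edge Connected Multi-Subgraph Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that $k$-ECSM has a randomized $1+\frac{5}{\sqrt{k}}$-approximation algorithm, which implies the $1+\frac{5.06}{\sqrt{k}}$ theorem of Karlin, Klein, Oveis Gharan and Zhang. After a textbook decomposition of the LP solution, the proof uses only Hall's theorem and one second moment.
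\end{abstract}

\section{Introduction}

The input to the minimum $k$-edge connected spanning multi-subgraph problem, $k$-ECSM, is a connected graph $G=(V,E)$ with costs $c:E\to\R_{\ge0}$ and an integer $k\ge1$. The task is to buy a cheapest multi-set of edges that crosses every cut at least $k$ times. Each copy of an edge is paid for separately.

Frederickson and J\'aJ\'a \cite{FJ82} obtained a factor of $3/2+O(1/k)$, and Karger \cite{Kar99} obtained $1+O(\sqrt{\log |V|/k})$. Pritchard \cite{Pri11} conjectured that $1+O(1/k)$ is possible. For general costs, the first factor tending to $1$ independently of the size of the graph was $1+5.06/\sqrt{k}$, due to Karlin, Klein, Oveis Gharan and Zhang \cite{KKOZ22}. Hershkowitz, Klein and Zenklusen \cite{HKZ24} then proved the conjecture by iterative relaxation, with factor $1+10/k$. Nutov and Cohen \cite{NC25} reached $1+4/k$. Kumar and Swamy \cite{KS25}, and shortly afterwards Nutov \cite{Nut25}, simplified the method and reached $1+2/k$ for even $k$ and $1+3/k$ for odd $k$.

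This paper gives an elementary proof of the theorem of \cite{KKOZ22}. We round an optimal solution $x$ of the cut relaxation, in which $\delta(S)$ is the set of edges leaving $S$:
\begin{equation}\label{eq:lp}
\begin{aligned}
\min\quad & c(x)=\textstyle\sum_{e\in E}c(e)x_e\\
\text{s.t.}\quad & x(\delta(S))\ge k && \forall\,\emptyset\ne S\subsetneq V,\\
& 0\le x_e\le k && \forall e\in E.
\end{aligned}
\end{equation}
No solution needs more than $k$ copies of an edge, so $c(x)$ is a lower bound on the optimum.

\begin{theorem}[Main]\label{thm:main}
There is a randomized polynomial time algorithm that, for every $k\ge1$, returns a $k$-edge connected spanning multi-subgraph of expected cost at most $\bigl(1+\frac{5}{\sqrt{k}}\bigr)c(x)$.
\end{theorem}

\begin{corollary}
LP \eqref{eq:lp} has integrality gap at most $1+\frac{5}{\sqrt{k}}$.
\end{corollary}

The LP in \cite{KKOZ22} also has degree equations. They cannot lower its value, so both statements hold for that LP too.

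\subsection{Proof Overview}

The outline is that of \cite{KKOZ22}. Take $k/2+\Theta(\sqrt{k})$ independent random connected graphs, each with mean $2x/k$, and repair the cuts that have fewer than $k$ edges in the union. Two further ideas come from that paper. The fluctuation of a cut $S$ should be measured against the probability $p_S$ that one sample crosses it exactly once. The repairs should be charged to the edges that cross a cut alone. We carry out this plan differently in three places.

\paragraph{Sampling.} We draw a connected graph one edge at a time, so that the expected number of future copies of an edge never increases. Each edge drawn in a cut is then followed by few others on average. This bounds the second moment of the cut.

\paragraph{Concentration.} We scale down a sample's surplus over two edges in $S$ until it exactly balances the expected shortfall. The resulting variable has mean zero and variance at most $6p_S$. Hence the union lacks $O(\sqrt{k})\,p_S$ edges in $S$ on average.

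\paragraph{Repair.} We complete each deficient cut with copies of its cheapest edge. Since the last bound is linear in $p_S$, it can be summed over all cuts. The total is at most $O(\sqrt{k})$ times the expected cost of the bridges of one sample, which is $O(c(x)/\sqrt{k})$.

\begin{remark}[Comparison with earlier proofs]
The proof in \cite{KKOZ22} computes a max-entropy tree distribution and uses the theorem that its cut sizes are sums of independent Bernoullis. It then needs Bernstein and Chernoff bounds, and it estimates the expectation of a ratio over several ranges of $p_S$. The simplest other proofs we know are those of \cite{KS25,Nut25}. They give a better factor than ours, and they also cover the problem without repeated edges. They need an uncrossing lemma for an LP with dropped constraints, a laminar basis, Jain's token counting \cite{Jai01}, and a separation oracle for that LP (in \cite{Nut25}, by enumerating near-minimum cuts). None of the tools in either list is used here. Beyond polynomial time linear programming and bipartite matching, we quote only Theorem~\ref{thm:polytope}, which concerns ordinary connectivity.
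\end{remark}

\section{Preliminaries}

\subsection{Basic Notation}

Fix a root vertex. A \emph{cut} is a nonempty set $S\subseteq V$ that avoids the root, and $e_S$ is a cheapest edge of $\delta(S)$. Graphs may have loops and parallel edges. For a multi-set $H$ of edges, $\one_H$ is its vector of multiplicities and $\delta(S)_H$ is its number of edges in $\delta(S)$. Copies of an edge count as distinct elements, and $\uplus$ is the union that adds multiplicities. A \emph{connector} is a multi-set of edges that connects all the vertices. We write $a^+=\max\{a,0\}$.

\subsection{Connectors}

\begin{theorem}[Connector Polytope, {\cite[Chapter 50]{Sch03}}, {\cite[Section 6.5]{GLS88}}]\label{thm:polytope}
Let $z$ give each edge of a multigraph a rational weight in $[0,1]$. Suppose that for every partition $\Pi$ of the vertices, the edges between different parts have total weight at least $|\Pi|-1$. Then $z$ is a convex combination of incidence vectors of connected spanning subgraphs, and such a combination can be found in polynomial time.
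\end{theorem}

\begin{fact}\label{fact:decomp}
Let $y=2x/k$. In polynomial time one can find connectors $B_1,\dots,B_q$ of $G$ and a probability vector $w$ with $y=\sum_j w_j\one_{B_j}$.
\end{fact}
\begin{proof}
Replace each edge $e$ by two parallel copies of weight $x_e/k\le1$. Every cut now has weight at least $2$, so a partition $\Pi$ with two or more parts is crossed by weight at least $|\Pi|$. Apply Theorem~\ref{thm:polytope}.
\end{proof}

For spanning trees, the next lemma is Brualdi's exchange theorem. We include the usual proof.

\begin{lemma}[Exchange Bijection, \cite{Bru69}]\label{lem:exchange}
Let $A$ and $B$ be connectors of a graph with $|A|=|B|$. In polynomial time one can find a bijection $\sigma:A\to B$ such that $B-\sigma(e)+e$ is a connector for every $e\in A$.
\end{lemma}
\begin{proof}
Choose spanning trees $A'\subseteq A$ and $B'\subseteq B$. For $e\in A'$, let $P_e$ be the path in $B'$ between the ends of $e$. Any $\ell$ edges of $A'$ form a forest. The union of their paths connects every pair of vertices that this forest connects, so it has at least $\ell$ edges. By Hall's theorem there is a bijection $\sigma:A'\to B'$ with $\sigma(e)\in P_e$, and then $B'-\sigma(e)+e$ is a spanning tree. Match $A\setminus A'$ to $B\setminus B'$ arbitrarily. These exchanges leave $B'$ intact.
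\end{proof}

\section{Sampling a Connector One Edge at a Time}\label{sec:sample}

Take the connectors of Fact~\ref{fact:decomp} and pad them with dummy loops until they all have the same size $r$. These loops cost nothing, cross no cut, and are discarded at the end.

\begin{algorithm}[H]
\caption{Sampling a Connector}\label{alg:sample}
\begin{algorithmic}[1]
\For{$t=1,\dots,r$}
  \State Choose an index $a$ with probability $w_a$.
  \State For every $j$, find $\sigma_j:B_a\to B_j$ by Lemma~\ref{lem:exchange}, applied in the current graph.
  \State Choose $e_t\in B_a$ uniformly at random.
  \State Delete $\sigma_j(e_t)$ from $B_j$ for every $j$. Identify the ends of $e_t$, keeping any loops.
\EndFor
\State \textbf{Return} the multi-set $H=\{e_1,\dots,e_r\}$.
\end{algorithmic}
\end{algorithm}

The step of contracting a random element of one base and deleting its partner from another comes from the analysis of the residual random greedy algorithm for submodular maximization \cite{BFNS14}; see \cite[Section 3.2]{BFG19}. We apply it to a whole convex combination, in the spirit of swap rounding \cite{CVZ10}. Exchange bijections are also averaged over a convex combination in \cite{WZ26}.

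\begin{lemma}[Properties of a Sample]\label{lem:sample}
Algorithm~\ref{alg:sample} is well defined, and for every $e\in E$ and every $t$:
\begin{enumerate}[(i)]
\item $H$ is a connector of $G$;
\item the expected number of copies of $e$ in $H$ is $y_e$;
\item given any outcome of the first $t$ rounds, the expected number of copies of $e$ among $e_{t+1},\dots,e_r$ is at most $y_e$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:exchange} and induction, after $t$ rounds each $B_j$ is a connector of the current graph and has $r-t$ edges. So every round can be carried out. After $r$ rounds the empty set is a connector, so only one vertex remains. This proves (i).

Let $y^t$ be the value of $\sum_j w_j\one_{B_j}$ after $t$ rounds, and let $\mathcal F_t$ be the outcome of those rounds. In round $t+1$, once $a$ is fixed, the chosen edge is uniform in $B_a$. Since $\sigma_j$ is a bijection, the edge deleted from $B_j$ is uniform in $B_j$. Therefore, for $t<r$,
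\[
\E{\one_{e_{t+1}}\mid\mathcal F_t}=\frac{y^t}{r-t}=\E{y^t-y^{t+1}\mid\mathcal F_t}.
\]
Summing over the remaining rounds and using $y^r=0$ gives
\[
\E{\one_{e_{t+1}}+\dots+\one_{e_r}\mid\mathcal F_t}=y^t.
\]
The $B_j$ only lose edges, so $y^t_e\le y^0_e=y_e$. This proves (ii) and (iii).
\end{proof}

\section{The Algorithm and Proof of Main Theorem}\label{sec:main}

Put $m=\lceil(k+\sqrt{k})/2\rceil$ and $s=2m-k$, so that $\sqrt{k}\le s\le\sqrt{k}+2$.

\begin{algorithm}[H]
\caption{Rounding for $k$-ECSM}\label{alg:main}
\begin{algorithmic}[1]
\State Find an optimal solution $x$ of \eqref{eq:lp} and decompose $y=2x/k$ by Fact~\ref{fact:decomp}.
\State Draw $H_1,\dots,H_m$ by independent runs of Algorithm~\ref{alg:sample}, and set $H^*=H_1\uplus\dots\uplus H_m$.
\State Form $F$ by taking $k-\delta(S)_{H^*}$ copies of $e_S$ for each cut $S$ with $\delta(S)_{H^*}<k$.
\State \textbf{Return} $H^*\uplus F$.
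\end{algorithmic}
\end{algorithm}

Following \cite{KKOZ22}, call $S$ a \emph{one-cut} of a connector $H$ if $\delta(S)_H=1$. The single crossing edge is then a bridge of $H$, and $S$ is the side of that bridge away from the root. Thus distinct one-cuts have distinct bridges.

\begin{lemma}[Feasibility and Running Time]\label{lem:feasible}
Algorithm~\ref{alg:main} returns a $k$-edge connected multi-subgraph in time polynomial in $k$ and the input size.
\end{lemma}
\begin{proof}
Line 3 brings every cut up to at least $k$ edges. Since $2m\ge k$, a cut with $\delta(S)_{H^*}<k$ is a one-cut of some $H_i$. So line 3 only has to inspect the bridges of $H_1,\dots,H_m$.
\end{proof}

From now on $H$ denotes one sample of Algorithm~\ref{alg:sample}, and $p_S=\Prob{\delta(S)_H=1}$.

\begin{lemma}[Second Moment of a Cut]\label{lem:moment}
For every cut $S$ there is a random variable $Z$, determined by $H$, such that
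\[
\delta(S)_H\ge2-Z,\qquad \E{Z}=0,\qquad \E{Z^2}\le6p_S.
\]
\end{lemma}
\begin{proof}
Write $X=\delta(S)_H$ and $p=p_S$. Let $I$ be the indicator of $X=1$, let $Y=(X-2)^+$, and let $\mu=\E{Y}$. Since $X\ge1$, we have $X=2-I+Y$. Hence
\[
2-p+\mu=\E{X}=y(\delta(S))\ge2,
\]
and in particular $\mu\ge p$.

List the edges of $H$ in $\delta(S)$ in the order they were drawn, and call all but the first two \emph{surplus}. There are $Y$ surplus edges. Whether $e_t$ is surplus is known after round $t$. If it is, Lemma~\ref{lem:sample}(iii) shows that the expected number of later surplus edges is at most $y(\delta(S))$. Counting each pair of surplus edges at its earlier member gives $\E{\binom{Y}{2}}\le y(\delta(S))\,\mu$. Therefore
\begin{equation}\label{eq:pairs}
\E{Y^2}=\mu+2\,\E{\tbinom{Y}{2}}\le(5+2\mu-2p)\,\mu .
\end{equation}

Choose $\theta\in[0,1]$ with $\theta\mu=p$, and set $Z=I-\theta Y$. Then $X\ge2-Z$ and $\E{Z}=0$. Since $IY=0$, inequality \eqref{eq:pairs} gives
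\[
\E{Z^2}=p+\theta^2\,\E{Y^2}\le p+p\bigl(5\theta+2p(1-\theta)\bigr)\le6p.\qedhere
\]
\end{proof}

\begin{lemma}[Expected Deficit of a Cut]\label{lem:deficit}
For every cut $S$,
\[
\E{(k-\delta(S)_{H^*})^+}\le\frac{3m}{2s}\,p_S.
\]
\end{lemma}
\begin{proof}
Let $Z_i$ be the variable of Lemma~\ref{lem:moment} for $H_i$, and let $W=Z_1+\dots+Z_m$. The $Z_i$ are independent with mean zero, so $\E{W^2}\le6mp_S$. Also $\delta(S)_{H^*}\ge2m-W$. Hence
\[
(k-\delta(S)_{H^*})^+\le(W-s)^+\le\frac{W^2}{4s},
\]
where the last step follows from $(W-2s)^2\ge0$. Take expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each one-cut $S$ of $H$ has its own bridge, and that bridge costs at least $c(e_S)$. Thus $\sum_S p_S\,c(e_S)\le\E{c(H)}$, and Lemma~\ref{lem:deficit} gives
\[
\E{c(F)}=\sum_S c(e_S)\,\E{(k-\delta(S)_{H^*})^+}\le\frac{3m}{2s}\,\E{c(H)}.
\]
By Lemma~\ref{lem:sample}(ii), $\E{c(H^*)}=m\,\E{c(H)}=\frac{2m}{k}c(x)=(1+\frac sk)c(x)$. So the expected cost of the output is at most $c(x)$ times
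\[
\Bigl(1+\frac sk\Bigr)\Bigl(1+\frac{3}{2s}\Bigr)\le1+\frac{5}{2\sqrt{k}}+\frac{7}{2k}.
\]
For $k\ge2$ the right side is at most $1+5/\sqrt{k}$, because $\sqrt{k}\ge7/5$. For $k=1$ we have $s=1$, and the left side equals $5\le1+5/\sqrt{k}$.

Lemma~\ref{lem:feasible} gives feasibility, and it gives polynomial running time when $k\le|E|^2$. For $k>|E|^2$ no sampling is needed. Return $\lfloor x\rfloor$ together with $|E|$ copies of the cheapest connector from Fact~\ref{fact:decomp}. Rounding down takes at most $|E|$ from any cut, and the copies restore it. The cost is at most $(1+2|E|/k)\,c(x)\le(1+2/\sqrt{k})\,c(x)$. So the running time is polynomial even when $k$ is written in binary.
\end{proof}

\begin{remark}
As in \cite{KKOZ22}, the cost bound holds in expectation. Every output costs at least $c(x)$, so Markov's inequality applies to the excess over $c(x)$. One run therefore costs at most $(1+5.06/\sqrt{k})\,c(x)$ with probability at least $1-5/5.06>1/85$. Repeating until this happens makes that bound certain, in expected polynomial time.
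\end{remark}

\section{Conclusion}

The cost analysis uses only the three properties in Lemma~\ref{lem:sample}, so it applies to any sampler that has them. It does not recover the $1+O(1/k)$ factors of iterative relaxation, because the spare samples cost about $s/k$ and our bound on the repairs is about $1/s$. We leave open whether an equally short argument, perhaps with dependent samples, can reach $1+O(1/k)$.

\begin{thebibliography}{KKOZ22}

\bibitem[BFG19]{BFG19}
N.~Buchbinder, M.~Feldman and M.~Garg.
Deterministic $(1/2+\varepsilon)$-approximation for submodular maximization over a matroid.
\emph{SODA}, 2019. arXiv:1807.05532.

\bibitem[BFNS14]{BFNS14}
N.~Buchbinder, M.~Feldman, J.~Naor and R.~Schwartz.
Submodular maximization with cardinality constraints.
\emph{SODA}, 2014.

\bibitem[Bru69]{Bru69}
R.~A.~Brualdi.
Comments on bases in dependence structures.
\emph{Bull. Austral. Math. Soc.} 1:161--167, 1969.

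\bibitem[CVZ10]{CVZ10}
C.~Chekuri, J.~Vondr\'ak and R.~Zenklusen.
Dependent randomized rounding via exchange properties of combinatorial structures.
\emph{FOCS}, 2010.

\bibitem[FJ82]{FJ82}
G.~N.~Frederickson and J.~J\'aJ\'a.
On the relationship between the biconnectivity augmentation and traveling salesman problems.
\emph{Theoret. Comput. Sci.} 19:189--201, 1982.

\bibitem[GLS88]{GLS88}
M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}.
Springer, 1988.

\bibitem[HKZ24]{HKZ24}
D~E.~Hershkowitz, N.~Klein and R.~Zenklusen.
Ghost value augmentation for $k$-edge-connectivity.
\emph{STOC}, 2024. arXiv:2311.09941.

\bibitem[Jai01]{Jai01}
K.~Jain.
A factor 2 approximation algorithm for the generalized Steiner network problem.
\emph{Combinatorica} 21:39--60, 2001.

\bibitem[Kar99]{Kar99}
D.~R.~Karger.
Random sampling in cut, flow, and network design problems.
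\emph{Math. Oper. Res.} 24:383--413, 1999.

\bibitem[KKOZ22]{KKOZ22}
A.~R.~Karlin, N.~Klein, S.~Oveis Gharan and X.~Zhang.
An improved approximation algorithm for the minimum $k$-edge connected multi-subgraph problem.
\emph{STOC}, 2022. arXiv:2101.05921.

\bibitem[KS25]{KS25}
N.~Kumar and C.~Swamy.
Almost tight additive guarantees for $k$-edge-connectivity.
\emph{FOCS}, 2025. arXiv:2506.20906.

\bibitem[NC25]{NC25}
Z.~Nutov and R.~Cohen.
Bicriteria approximation for $k$-edge-connectivity.
\emph{ESA}, 2025. arXiv:2507.03786.

\bibitem[Nut25]{Nut25}
Z.~Nutov.
Improved bicriteria approximation for $k$-edge-connectivity.
arXiv:2507.10125, 2025.

\bibitem[Pri11]{Pri11}
D.~Pritchard.
$k$-edge-connectivity: approximation and LP relaxation.
\emph{Approximation and Online Algorithms}, pp.~225--236, Springer, 2011.

\bibitem[Sch03]{Sch03}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
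Springer, 2003.

\bibitem[WZ26]{WZ26}
Z.~Wan and Z.~Zhang.
Bandit submodular maximization under matroid constraints: learning compressed exchange policy.
arXiv:2608.24627, 2026.

\end{thebibliography}
\end{document}
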